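\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global Convergence of the Gerchberg--Saxton Algorithm\\ from $O(\log n)$ Coded Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gerchberg--Saxton algorithm was designed in 1972 to recover a signal from the magnitudes of Fourier transforms. Its known recovery guarantees assume independent Gaussian sensing vectors, and it has been open whether they hold for Fourier measurements with random masks. We answer this question positively. For signals in $\C^n$ and $O(\log n)$ Gaussian or finely quantized Gaussian masks, the following holds with high probability for all signals at once. The unmodified algorithm converges linearly, and stably under noise, from any initializer with a constant correlation with the signal. In particular it does so from a spectral initializer. Without noise, it recovers the signal from almost every initializer, and for this statement the order $\log n$ is necessary.

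We extend the guarantee for the spectral initializer to bounded masks, including pure phase masks, for signals without a dominant entry. The analysis treats the algorithm as Lloyd's algorithm with phases as labels. It rests on a Gaussian limit theorem for masked Fourier transforms that is uniform over all inputs and needs only $O(\log n)$ masks.
\end{abstract}

\section{Introduction}
Detectors in optics and electron microscopy record the magnitude of a Fourier transform and lose its phase. The oldest method for restoring the phase is due to Gerchberg and Saxton \cite{GS}. It is also known as error reduction \cite{Fienup} or alternating projections. It copies the phases of the current estimate onto the measured magnitudes and then refits the estimate by least squares. There is no step size to choose, and an iteration costs a few fast Fourier transforms.

The theory has not covered the measurements for which the method was made. Netrapalli, Jain and Sanghavi \cite{NJS} proved recovery for independent Gaussian sensing vectors, with fresh data in every iteration. Waldspurger \cite{Wald} removed the resampling. She observed that the algorithm would run in nearly linear time on coded diffraction patterns, that is, on Fourier magnitudes of randomly masked copies of the signal, if her theorem remained true for them \cite[Section 3.3]{Wald}. To our knowledge this has not been proved for any polylogarithmic number of masks. We therefore ask: Does the algorithm recover a signal from coded diffraction patterns? How many masks does it need? Does it need an initializer at all?

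Two kinds of dependence stand in the way. The iterates depend on the data that they reuse, and the $n$ measurements made with one mask depend on each other. For the first, we use the idea behind the analysis of Lloyd's algorithm by Lu and Zhou \cite{LZ}. They split the indicator of a wrong label into a term that involves only the true parameters and a term that involves the current error. The second term is bounded by its square and then by an operator norm. This gives a contraction that holds on one event for all iterates, however they depend on the data. For the second kind of dependence, we prove a uniform limit theorem.

\subsection{Our contributions}
The simplest form of our results is the following.

\begin{thm}\label{thm:informal}
Take $L\ge C\log n$ independent complex Gaussian masks, where $C$ is a large constant. With high probability, for every $x\in\C^n$ and Lebesgue almost every initializer, the Gerchberg--Saxton algorithm converges to $x$ up to a global phase. If $n$ is odd and $4\le L\le(\log n)/100$, this conclusion is false with high probability.
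\end{thm}

The paper makes three contributions. First, it gives a rate. From any initializer with a constant correlation with the signal, the error decays like $(4/5)^s$ until it reaches the noise level. A spectral method supplies such an initializer. The same rate holds from the spectral initializer for bounded masks.

Second, it shows that convergence needs no special initializer, and it determines the number of masks required for this up to a constant factor.

Third, it shows that with $O(\log n)$ masks the empirical distribution of the masked Fourier coefficients is close to Gaussian for all inputs simultaneously. This is why our main guarantees hold for all signals with one draw of the masks.

\subsection{Related work on phase retrieval}
Cand\`es, Li and Soltanolkotabi analyzed coded diffraction patterns for PhaseLift \cite{CLS} and Wirtinger flow \cite{WF}, using $O(\log^4n)$ masks for a fixed signal. Later work reduced the number of masks for PhaseLift \cite{GKK} and for truncated gradient methods \cite{LL}. Recent papers treat the Gauss--Newton method \cite{HW} and overparameterized formulations \cite{CJWX}. These results concern other algorithms. For the Gerchberg--Saxton algorithm itself, Chen, Fannjiang and Liu \cite{CFL} prove local convergence with one or two masks, without a bound on the radius of convergence.

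For independent Gaussian vectors, the closest work is \cite{Wald}. Its local analysis also divides the phase error into a linear part and an indicator. Random initializers in that model are considered in \cite{Wald,Zhang}. Our treatment of arbitrary initializers uses three known ideas: negative curvature in the direction of the signal \cite{SQW}, the stable manifold argument \cite{LSJR}, and convergence through a gradient inequality \cite{AMA}.

The closest result to our limit theorem is due to Cherapanamjeri and Nelson \cite{CN}. They prove uniform Gaussian approximation for randomized Hadamard transforms with polylogarithmically many diagonal matrices. At fixed accuracy we need only $O(\log n)$. Grouping the coordinates by magnitude, as we do, is a familiar device in this area \cite{KW,CN}. The saving comes from a martingale expansion followed by a summation by parts.

\subsection{Organization and Notation}
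Section \ref{sec:model} describes the model and the algorithm. Section \ref{sec:main} states the main results, Section \ref{sec:app} gives two applications, and Section \ref{sec:diss} discusses limitations. The main proofs are in Section \ref{sec:proof} and the remaining ones are in the appendix.

We assume $n\ge2$. On $\C^n$ we use $\iprod zh=\sum_j\bar z_jh_j$ and its norm $\|\cdot\|$. For $u\in\C^m$ we write $\avg u=m^{-1}\sum_iu_i$ and $\|u\|_m^2=\avg|u|^2$. Adjoints and operator norms refer to these two norms. Products and functions of vectors in $\C^m$ are taken entrywise. We set $\ph w=w/|w|$ and $\ph0=1$, and $\I\{\cdot\}$ denotes an indicator. A standard complex Gaussian $g$ has independent $N(0,1/2)$ real and imaginary parts. Given independent copies $g_1,\dots,g_n$, we write $G_z=\sum_jg_jz_j$. The constants $C$ and $c$ may change from line to line.

\section{Model and the Gerchberg--Saxton algorithm}\label{sec:model}
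\subsection{Coded diffraction patterns}
Let $F$ be an $n\times n$ matrix with entries of modulus one such that $F/\sqrt n$ is unitary. The main example is the discrete Fourier transform in any number of dimensions. Given $L$ masks $(d_{lj})_{j\le n}$, put $m=nL$ and define $A:\C^n\to\C^m$ by
\[
(Az)_{l,k}=\sum_{j=1}^nF_{kj}d_{lj}z_j,\qquad l\le L,\ k\le n.
\]
Then
\begin{equation}\label{eq:Sigma}
\Sigma:=A^*A=\diag\Big(\frac1L\sum_l|d_{lj}|^2\Big)_{j\le n}.
\end{equation}
We observe
\[
y=|Ax|+\xi,
\]
where $x\ne0$ is the signal and $\xi\in\R^m$ is arbitrary noise. The global phase of $x$ cannot be identified, so the loss is $\dist(z,x)=\min_{|\omega|=1}\|z-\omega x\|$.

We call the masks \emph{$\eta$-Gaussian} if $d_{lj}=Q(g_{lj})$ for independent standard complex Gaussians $g_{lj}$ and a function $Q$ with
\[
|Q(w)|\le2|w|,\qquad \E|Q(g)-g|^2\le\eta^2.
\]
Gaussian masks satisfy this for every $\eta$. For every $\eta>0$, truncation and rounding give $\eta$-Gaussian masks that take finitely many values.

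\subsection{The Gerchberg--Saxton algorithm}
The algorithm alternates two updates, as Lloyd's algorithm does.
\begin{itemize}
\item[1.] Choose $z^{(0)}\ne0$.
\item[2.] For $s=0,1,2,\dots$:
\begin{itemize}
\item[2a.] Update the phases: $u^{(s)}=\ph(Az^{(s)})$.
\item[2b.] Update the signal: $z^{(s+1)}=\arg\min_z\|Az-yu^{(s)}\|_m$.
\end{itemize}
\end{itemize}
The matrix $\Sigma$ is invertible on all events considered below. Hence $z^{(s+1)}=T(z^{(s)})$, where
\[
T(z)=\Sigma^{-1}A^*\big(y\ph(Az)\big).
\]
Since $\Sigma$ is diagonal, an iteration takes $2L$ Fourier transforms. By the \emph{spectral initializer} we mean a leading eigenvector of
\[
Y=A^*\diag\big(\chi(y/\|y\|_m)\big)A,\qquad\chi(t)=\min\{|t|,1\}.
\]
It is a truncated version of the initializers in \cite{NJS,WF}.

\section{Recovery from coded diffraction patterns}\label{sec:main}
\subsection{Correlated initializers}
\begin{thm}\label{thm:rate}
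For every $\gamma\in(0,1/2]$ there are $C,c>0$ with the following property. Assume that the masks are $c$-Gaussian and that $L\ge C\log n$. Then, with probability at least $1-n^{-10}$, for every $x\neq0$, every $\xi$ with $\|\xi\|_m\le c\|x\|$, and every initializer with
\begin{equation}\label{eq:init}
|\iprod x{z^{(0)}}|\ge\gamma\|x\|\|z^{(0)}\|,
\end{equation}
we have
\begin{equation}\label{eq:rate}
\dist(z^{(s)},x)\le C(4/5)^s\|x\|+10\|\xi\|_m\qquad\text{for all }s\ge1.
\end{equation}
On the same event, the spectral initializer satisfies \eqref{eq:init}.
\end{thm}

The signal, the noise and the initializer may all depend on the masks. The convergence has two stages. In a bounded number of iterations the angle to the signal falls below a small constant. After that it contracts geometrically. With $L$ of order $\log n$ and no noise, the iterations reach relative accuracy $\delta$ in $O(n\log^2n\,\log(2/\delta))$ operations.

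\subsection{Almost every initializer}
\begin{thm}\label{thm:global}
There are absolute constants $C,c>0$ with the following property. Assume that the masks are $c$-Gaussian, that $L\ge C\log n$ and that $\xi=0$. Then, with probability at least $1-n^{-10}$, for every $x\ne0$ and Lebesgue almost every $z^{(0)}$ there is a finite $s_0$ such that
\[
\dist(z^{(s)},x)\le C(4/5)^{s-s_0}\|x\|\qquad\text{for all }s>s_0.
\]
\end{thm}

Thus, once the masks are good, a Gaussian random initializer succeeds with probability one.

\subsection{Lower bound}
The number of masks in Theorem \ref{thm:global} has the right order.

\begin{thm}\label{thm:lower}
Let $F$ be the one-dimensional discrete Fourier transform, let the masks be Gaussian, and let $\xi=0$. Suppose that $n\to\infty$ through odd values and $4\le L\le(\log n)/100$. With probability tending to one, there are a unit vector $x$ and a nonempty open set of initializers from which $\liminf_s\dist(z^{(s)},x)\ge1$.
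\end{thm}

\section{Applications}\label{sec:app}
\subsection{Phase masks and other bounded masks}
Masks of modulus one give the same data for all coordinate vectors, so they require some restriction on the signal. It is enough that no entry carries more than a small constant share of the energy.

\begin{thm}\label{thm:bounded}
Let the $d_{lj}$ be independent copies of a variable $d$ with $|d|\le B$, $\E d=\E d^2=0$ and $\E|d|^2=1$. There are $C,c>0$, depending only on $B$, with the following property. Fix $x\ne0$ with $\|x\|_\infty\le c\|x\|$, and let $L\ge C\log n$. With probability at least $1-n^{-10}$, for every $\xi$ with $\|\xi\|_m\le c\|x\|$, the iterates from the spectral initializer satisfy \eqref{eq:rate}.
\end{thm}

This covers uniformly random phases, masks that are uniform on $\{\pm1,\pm\ii\}$, and the octanary masks of \cite{WF}.

\subsection{Uniform stability}
Theorem \ref{thm:rate} also shows that one set of masks determines every signal stably.

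\begin{corollary}\label{cor:stable}
On the event of Theorem \ref{thm:rate} with $\gamma=1/2$,
\[
\dist(x,x')\le C\big\||Ax|-|Ax'|\big\|_m\qquad\text{for all }x,x'\in\C^n.
\]
\end{corollary}

\section{Discussion}\label{sec:diss}
\subsection{Time spent near the equator}
Theorem \ref{thm:global} does not bound $s_0$, the time during which the iterates are almost orthogonal to the signal. Our running time bounds apply only to correlated initializers, such as the spectral one. The constants in Theorems \ref{thm:rate}, \ref{thm:global} and \ref{thm:bounded} come from a compactness argument, and we have not made them explicit.

\subsection{Other masks and fixed signals}
For general bounded masks we prove convergence from the spectral initializer only. The global argument needs $Az$ to look Gaussian for every $z$, which fails for phase masks when $z$ is sparse. Also, the signal in Theorem \ref{thm:lower} depends on the masks. Fewer masks might suffice for a signal fixed in advance.

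\section{Proofs}\label{sec:proof}
This section proves Theorems \ref{thm:rate} and \ref{thm:global}.

\subsection{Preliminaries}
Call a linear map $A:\C^n\to\C^m$ \emph{$\epsilon$-regular} if
\begin{equation}\label{eq:regular}
\|A^*A-I\|\le\epsilon\qquad\text{and}\qquad
\sup_{\|z\|\le1/\epsilon}\Big|\avg e^{\ii\Re Az}-e^{-\|z\|^2/4}\Big|\le\epsilon.
\end{equation}
Note that $e^{-\|z\|^2/4}=\E e^{\ii\Re G_z}$. The next three lemmas are proved in Appendix \ref{sec:tech}.

\begin{lemma}\label{lm:regular}
For every $\epsilon\in(0,1)$ there are $C,c>0$ such that, if the masks are $c$-Gaussian and $L\ge C\log n$, then $A$ is $\epsilon$-regular with probability at least $1-n^{-10}$.
\end{lemma}

\begin{lemma}\label{lm:transfer}
Let $\varphi:\C^3\to\C$ be a Borel function with $|\varphi(w)|\le C(1+\|w\|^2)$ that is continuous wherever $w_1w_2\ne0$. For every $\delta>0$ there is $\epsilon>0$ such that every $\epsilon$-regular map $A$, of any size, satisfies
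\[
\big|\avg\varphi(Ax,Az,Ah)-\E\varphi(G_x,G_z,G_h)\big|\le\delta
\]
for all unit vectors $x,z,h$. The expectation is a continuous function of the Gram matrix of $x,z,h$.
\end{lemma}

From now on $\|x\|=1$. Let $\theta(z)=\arccos(|\iprod xz|/\|z\|)$ be the angle between the complex lines through $x$ and $z$. Define the population update $\bar T(z)\in\C^n$ by
\begin{equation}\label{eq:pop}
\Re\iprod{\bar T(z)}h=\E\big[|G_x|\Re(\overline{\ph G_z}\,G_h)\big]\qquad\text{for all }h.
\end{equation}

\begin{lemma}\label{lm:pop}
For a unit vector $z$ we have $\E|G_x||G_z|=\psi(|\iprod xz|^2)$, where
\[
\psi(t)=\frac\pi4\sum_{k\ge0}\binom{1/2}k^2t^k.
\]
If $0<\theta(z)<\pi/2$, then $\|\bar T(z)\|\ge\pi/4$ and $\tan\theta(\bar T(z))\le\frac23\tan\theta(z)$.
\end{lemma}

We work on the event of Lemma \ref{lm:regular}, with $\epsilon$ small. Everything in the rest of this section is deterministic and applies to any $\epsilon$-regular map, with $\Sigma=A^*A$.

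\subsection{A key lemma}
\begin{lemma}\label{lm:local}
Let $\rho,\tau\in(0,1]$, $w=Ax$ and $u=\ph w$. Assume that $\|\Sigma-I\|\le0.01$ and that
\begin{itemize}
\item[(a)] $\avg(|Ah|^2\I_J)\le\|h\|^2/400$ for every $h$ and every set $J$ of at most $\rho m$ rows;
\item[(b)] $\avg\I\{|w|\le\tau\}\le\rho/2$;
\item[(c)] $\avg\,(\Im(\bar uAh))^2\le0.51\|h\|^2$ whenever $\iprod xh=0$.
\end{itemize}
Put $t_0=\tau\sqrt\rho/150$. If $t=\tan\theta(z)\le t_0$ and $\nu=\|\xi\|_m\le t_0/10$, then
\[
\dist(T(z),x)\le\tfrac34t+1.01\nu,\qquad\tan\theta(T(z))\le\tfrac45t+2\nu\le t_0.
\]
\end{lemma}

\begin{proof}
Multiplying $x$ by a phase and $z$ by a positive number changes neither the data nor $T(z)$. So we may assume that $z=x+h$ with $\iprod xh=0$ and $\|h\|=t$. Put $v=Ah$ and $e=|w|\ph(w+v)-w$.

\emph{Error of the phases.} In every row,
\[
|e_i|\le\big||w_i|-|w_i+v_i|\big|+|v_i|\le2|v_i|.
\]
For $|\zeta|\le0.01$ we have $|\ph(1+\zeta)-1|\le|\arg(1+\zeta)|\le|\Im\zeta|/0.99$. Hence $|e_i|\le|\Im(\bar u_iv_i)|/0.99$ outside the set $J=\{i:|v_i|>0.01|w_i|\}$.

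The rows in $J$ play the role of the mislabeled points in \cite{LZ}, and we count them in the same way:
\[
\I\{i\in J\}\le\I\{|w_i|\le\tau\}+\frac{|v_i|^2}{(0.01\tau)^2}.
\]
The first term does not involve the iterate, and the second is controlled by the norm of $A$. Averaging gives $|J|/m\le\rho/2+1.01\cdot10^4\,t^2/\tau^2\le\rho$. By (a) and (c),
\[
\|e\|_m^2\le\Big(\frac{0.51}{0.99^2}+\frac4{400}\Big)t^2\le0.54\,t^2.
\]

\emph{Error of the signal.} We have $T(z)-x=\Sigma^{-1}A^*(e+\xi\ph(Az))$ and $\|\Sigma^{-1}A^*\|\le1.01$. Therefore $r=\|T(z)-x\|$ satisfies $r\le\frac34t+1.01\nu\le1/150$. Finally, $\tan\theta(T(z))\le r/(1-r)\le\frac45t+2\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Write $\nu=\|\xi\|_m$.

\paragraph{Near the signal.} We check the conditions of Lemma \ref{lm:local} with $\rho=1/6400$ and $\tau=\sqrt\rho/4$, using Lemma \ref{lm:transfer} each time. For unit $h$ we have $\E(|G_h|^2-8)_+=e^{-8}<1/800$. So for small $\epsilon$,
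\[
\avg(|Ah|^2\I_J)\le8\rho+\avg(|Ah|^2-8)_+\le1/400,
\]
which is (a). The indicator in (b) has a continuous majorant that is at most $\I\{|w|\le2\tau\}$. Its Gaussian mean is at most $4\tau^2=\rho/4$, which gives (b). In (c), $G_x$ and $G_h$ are independent, so the Gaussian mean is $\|h\|^2/2$.

Suppose that $\tan\theta(z^{(s_1)})\le t_0$. By Lemma \ref{lm:local} and induction, $\tan\theta(z^{(s)})\le(4/5)^{s-s_1}+10\nu$ for $s\ge s_1$. Hence
\begin{equation}\label{eq:after}
\dist(z^{(s)},x)\le(4/5)^{s-s_1}+9\nu\qquad\text{for }s>s_1.
\end{equation}

\paragraph{Away from the signal.} Let $\kappa>0$ be the minimum of $\theta-\arctan(\frac23\tan\theta)$ over the interval $[\arctan t_0,\arccos\gamma]$. Apply Lemma \ref{lm:transfer} to the integrand in \eqref{eq:pop} and take the supremum over unit $h$. This makes $\|A^*(|Ax|\ph(Az))-\bar T(z)\|$ as small as we like, uniformly in $x$ and $z$. The factor $\Sigma^{-1}$ and the noise change the first vector by $O(\epsilon+\nu)$. So, when $\epsilon$ and $\nu$ are small in terms of $\gamma$,
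\[
\|T(z)-\bar T(z)\|\le\kappa/4\qquad\text{for all }z\ne0.
\]
Suppose that $\theta(z)$ lies in the interval above. By Lemma \ref{lm:pop}, the angle between $T(z)$ and $\bar T(z)$ is at most $\arcsin(\kappa/\pi)\le\kappa/2$. The angle between complex lines satisfies the triangle inequality, so $\theta(T(z))\le\theta(z)-\kappa/2$. Thus \eqref{eq:after} applies with some $s_1\le\pi/\kappa+1$. For $1\le s\le s_1$ we have $\|z^{(s)}\|\le1.01\|y\|_m\le2$. This proves \eqref{eq:rate}.

\paragraph{The spectral initializer.} For unit $h$,
\[
\E\chi(|G_x|)|G_h|^2=a+b|\iprod xh|^2,
\]
where $a=\E\chi(|g|)$ and $b=\operatorname{Cov}(\chi(|g|),|g|^2)>0$. The function $\chi$ is $1$-Lipschitz with values in $[0,1]$, and $\big\|y/\|y\|_m-|Ax|\big\|_m\le\|\Sigma-I\|+2\nu$. So for every $M>0$,
\begin{equation}\label{eq:spec}
\Big|\iprod h{Yh}-\avg\big(\chi(|Ax|)|Ah|^2\big)\Big|\le M(\|\Sigma-I\|+2\nu)+\avg(|Ah|^2-M)_+.
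\end{equation}
Given $\delta>0$, take $M$ large and then $\epsilon$ and $\nu$ small. Lemma \ref{lm:transfer} gives $\big|\iprod h{Yh}-a-b|\iprod xh|^2\big|\le\delta$ for all unit $h$. A leading unit eigenvector $z$ of $Y$ therefore satisfies
\begin{equation}\label{eq:spec2}
|\iprod xz|^2\ge1-2\delta/b.
\end{equation}
The choice $\delta=b/4$ gives \eqref{eq:init}. \qed

\subsection{Proof of Theorem \ref{thm:global}}
We use two published results.
\begin{itemize}
\item \emph{Gradient inequality} \cite{Kurdyka}. Let $f$ be a positive, differentiable, semialgebraic function on a bounded open set. There are $c>0$ and $\alpha\in[0,1)$ such that $\|\nabla f\|\ge cf^\alpha$ wherever $f$ is small enough.
\item \emph{Center-stable manifold theorem} \cite[Theorem III.7]{Shub}. Suppose that the derivative of a smooth local diffeomorphism at a fixed point has an eigenvalue of modulus greater than one. Then the fixed point has an open neighborhood such that the points whose forward orbits stay in it lie in a submanifold of positive codimension.
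\end{itemize}

Replace $A$ by $A\Sigma^{-1/2}$, and multiply the signal and the iterates by $\Sigma^{1/2}$. This preserves the data and the iteration. For $\epsilon\le1/4$ the new map is $3\epsilon$-regular. So we may assume that $\Sigma=I$ and $\|x\|=\|y\|_m=1$. Define
\[
\Phi(z)=\avg(y|Az|),\qquad\Omega=\{z:(Az)_i\ne0\text{ whenever }y_i>0\}.
\]
The function $\Phi$ is convex. The set $\Omega$ is open, and its complement is a finite union of hyperplanes. For all $z$ and $z'$,
\begin{equation}\label{eq:basic}
\|T(z)\|\le1,\qquad\Re\iprod{T(z)}z=\Phi(z),\qquad\Re\iprod{T(z')}z\le\Phi(z).
\end{equation}
Regard $\C^n$ as $\R^{2n}$, and write $z^\perp=\{h:\Re\iprod zh=0\}$. On $\Omega$ the function $\Phi$ is smooth and $T=\nabla\Phi$. The Hessian $H_z$ of $\Phi$ has the quadratic form
\[
H_z[h]=\avg\Big(\frac y{|Az|}\big(\Im(\overline{\ph Az}\,Ah)\big)^2\Big),
\]
where rows with $y_i=0$ contribute zero. In particular $H_zz=0$.

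\paragraph{Curvature.} We claim that there are absolute constants $c_0,\gamma>0$ such that, for small $\epsilon$ and all unit $z$,
\begin{align}
&\Phi(z)\ge3/4,\label{eq:c1}\\
&H_z[h]\ge c_0\|h\|^2&&\text{if }z\in\Omega\text{ and }h\in z^\perp,\label{eq:c2}\\
&\Phi(z)\le4/5\text{ and }H_z[x]\ge1&&\text{if }z\in\Omega\text{ and }|\iprod xz|\le\gamma.\label{eq:c3}
\end{align}
The bounds on $\Phi$ follow from Lemmas \ref{lm:transfer} and \ref{lm:pop}, since $3/4<\psi(0)<4/5$. For the Hessian we use $H_z[h]\ge\avg\varphi_M(Ax,Az,Ah)$, where
\[
\varphi_M(w)=\min\{|w_1|/|w_2|,M\}\,\big(\Im(\overline{\ph w_2}\,w_3)\big)^2
\]
and $\varphi_M=0$ when $w_2=0$. If $\iprod xz=0$, then as $M\to\infty$,
\[
\E\varphi_M(G_x,G_z,G_x)\ \uparrow\ \tfrac12\,\E|g|^3\,\E|g|^{-1}=3\pi/8>1.17.
\]
By continuity in the Gram matrix, we can fix $M$ and $\gamma$ so that this expectation exceeds $1.1$ whenever $|\iprod xz|\le\gamma$.

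A unit vector $h\in z^\perp$ has the form $\ii tz+h'$ with $t$ real and $\iprod z{h'}=0$. Then
\[
\Im(\overline{\ph G_z}\,G_h)=t|G_z|+\Im(\overline{\ph G_z}\,G_{h'}),
\]
which is almost surely nonzero. So $\E\varphi_M(G_x,G_z,G_h)>0$. The Gram matrices in question form a compact set, and so these expectations have a positive lower bound. Lemma \ref{lm:transfer} now gives the claim.

If some iterate has correlation at least $\gamma$ with $x$, the proof of Theorem \ref{thm:rate} applies from that iterate on. Call the initializer \emph{trapped} otherwise. We show that the trapped initializers form a null set.

\paragraph{The map on the sphere.} By \eqref{eq:basic} and \eqref{eq:c1}, $3/4\le\|T(z)\|\le1$ for $z\ne0$. So $S(z)=T(z)/\|T(z)\|$ maps the unit sphere $\Sph$ to itself, and the normalized iterates form an orbit of $S$.

At $z\in\Sph\cap\Omega$, the derivative of $S$ is the map $H_z/\|T(z)\|$ on $z^\perp$, followed by the orthogonal projection from $z^\perp$ to $S(z)^\perp$. This projection has Jacobian $\Re\iprod z{S(z)}\ge3/4$. By \eqref{eq:c2}, the Jacobian of $S$ satisfies
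\begin{equation}\label{eq:jac}
\operatorname{Jac}S(z)\ge\tfrac34\,c_0^{2n-2}\|H_z\|>0.
\end{equation}
Thus $S$ is a local diffeomorphism on $\Sph\cap\Omega$, and preimages of null sets under $S$ are null. After discarding a null set of initializers, we may assume that all iterates lie in $\Omega$.

The map $S$ is also injective on $\Sph\cap\Omega$. Suppose that $T(z)=\beta T(z')$ with $\beta>0$. By \eqref{eq:basic}, $\Phi(z)\le\beta\Phi(z)$ and $\Phi(z')\le\beta^{-1}\Phi(z')$, so $\beta=1$. The convex function $\Phi$ then has the same gradient at $z$ and $z'$, and so it is affine on the segment between them. Hence $H_z[z'-z]=0$, and \eqref{eq:c2} gives $z'=\pm z$. The case $z'=-z$ is impossible, because it would give $\Phi(z')=-\Phi(z)$.

\paragraph{Convergence of the iterates.} Let $\ell(z)=\|z\|^2/2-\Phi(z)$. Then $\nabla\ell(z^{(s)})=z^{(s)}-z^{(s+1)}$, and the convexity of $\Phi$ gives
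\[
\ell(z^{(s+1)})\le\ell(z^{(s)})-\tfrac12\|z^{(s+1)}-z^{(s)}\|^2.
\]
So $\ell(z^{(s)})$ decreases to a finite limit $\ell_*$. Put $f_s=\ell(z^{(s)})-\ell_*$. If some $f_s$ is zero, the iterates are eventually constant. Otherwise, apply the gradient inequality to $\ell-\ell_*$ on $\{z\in\Omega:\|z\|<2,\ \ell(z)>\ell_*\}$. For large $s$, concavity gives
\[
f_s^{1-\alpha}-f_{s+1}^{1-\alpha}\ge(1-\alpha)f_s^{-\alpha}(f_s-f_{s+1})\ge\tfrac12c(1-\alpha)\|z^{(s+1)}-z^{(s)}\|.
\]
The steps are therefore summable, and $z^{(s)}$ converges to some $z_*\ne0$. Let $\hat z=z_*/\|z_*\|$. For a trapped initializer, $|\iprod x{\hat z}|\le\gamma$.

\paragraph{Limits in $\Omega$.} If $\hat z\in\Omega$, then $T(\hat z)=z_*$ and $\hat z$ is a fixed point of $S$. The derivative of $S$ there is $H_{\hat z}/\Phi(\hat z)$ on $\hat z^\perp$. By \eqref{eq:c3} and $H_{\hat z}\hat z=0$, it has an eigenvalue of at least $5/4$. Cover the set of all such fixed points by countably many of the neighborhoods given by the center-stable manifold theorem. An orbit that converges to one of these points eventually stays in one of the neighborhoods. Its initial point thus lies in a countable union of iterated preimages of null sets.

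\paragraph{Limits outside $\Omega$.} If $\hat z\notin\Omega$, then $(Az^{(s)})_i\to0$ for a row $i$ with $y_i>0$. This row of $A$ is nonzero, so the trace of $H_z$ tends to infinity along the normalized orbit. By \eqref{eq:jac}, the orbit enters the Borel set
\[
W=\{z\in\Sph:\ S^s(z)\in\Omega\text{ and }\operatorname{Jac}S(S^s(z))\ge2\text{ for all }s\ge0\}.
\]
We have $S(W)\subseteq W$. Since $S$ is injective on $W$, a change of variables gives
\[
\operatorname{vol}(W)\ge\operatorname{vol}(S(W))\ge2\operatorname{vol}(W).
\]
So $W$ is null, and so are its iterated preimages. \qed

\appendix
\section{Proof of the Lower Bound}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
We find two coordinates on which the masks have almost the same moduli. One of them carries the signal, and the other attracts the iteration. Indices are taken modulo $n$. Let $\eta=n^{-3/(2L)}$, so that $\eta\le e^{-150}$.

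\emph{Choice of the coordinates.} Call a pair $j<j'$ \emph{close} if $e^{-\eta}\le|d_{lj'}|/|d_{lj}|\le e^\eta$ for all $l$. The ratio of two independent exponential variables has distribution function $t/(1+t)$. So a pair is close with probability $(\tanh\eta)^L\ge2^{-L}n^{-3/2}$, and the number $N$ of close pairs has $\E N\to\infty$. The density of $\log|g|$ is at most one. Given the masks at one coordinate, another coordinate is therefore close to it with probability at most $(2\eta)^L$. Thus
\[
\operatorname{Var}N\le\big(1+2n(2\eta)^L\big)\E N=O(\E N),
\]
and $N\ge\E N/2$ with probability tending to one.

Put $b_{lr}=\overline{\ph d_{lj}}\,d_{l,j+r}$. Call the pair \emph{good} if
\begin{equation}\label{eq:good}
\Big|\frac1L\sum_lb_{lr}b_{l,-r}\Big|\le(1-6\eta)\sqrt{\Sigma_{j+r,j+r}\,\Sigma_{j-r,j-r}}\qquad\text{for all }r\ne0.
\end{equation}
Condition on the masks at $j$ and $j'$. Since $n$ is odd, the indices $j\pm r$ are distinct, and at least one of them lies outside $\{j,j'\}$. So one of the two vectors in \eqref{eq:good} is a standard Gaussian vector in $\C^L$, independent of the other. The squared cosine of its angle with a fixed complex line has the $\operatorname{Beta}(1,L-1)$ distribution. Hence \eqref{eq:good} fails with conditional probability at most $n(12\eta)^{L-1}\le12^Ln^{-1/8}=o(1)$. By Markov's inequality, with probability tending to one, fewer than $\E N/2$ close pairs fail to be good. Fix a pair that is close and good.

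\emph{An attracting fixed point.} Let $x=e_{j'}$, so that $y_{l,k}=|d_{lj'}|$. The columns of $F$ are orthogonal, which gives
\[
T(e_j)=\beta e_j,\qquad\beta=\frac{\sum_l|d_{lj}||d_{lj'}|}{\sum_l|d_{lj}|^2}\ge e^{-\eta}.
\]
Let $u=\ph(Ae_j)$, and let $h$ satisfy $h_j=0$. Averaging over the frequencies gives
\[
\avg(\bar uAh)^2=\sum_{r\ne0}h_{j+r}h_{j-r}\frac1L\sum_lb_{lr}b_{l,-r}.
\]
By \eqref{eq:good} and the Cauchy--Schwarz inequality, this has modulus at most $(1-6\eta)\|Ah\|_m^2$. Since $(\Im w)^2=(|w|^2-\Re w^2)/2$, the Hessian of $\avg(y|Az|)$ at $e_j$ satisfies
\[
0\le H_{e_j}[h]\le e^\eta(1-3\eta)\|Ah\|_m^2.
\]

Where $Az$ has no zero entry, $T(\omega z)=\ph(\omega)T(z)$ for all complex $\omega\ne0$. So $T$ acts smoothly on the complex lines near $\C e_j$. Parametrize these lines by $e_j+h$ with $h_j=0$. The derivative of the induced map at $h=0$ is $\beta^{-1}\Sigma^{-1}H_{e_j}$, followed by deletion of coordinate $j$. It is self-adjoint for the inner product $\Re\iprod h{\Sigma h'}$, and its norm is at most $e^{2\eta}(1-3\eta)<1$. Hence the line $\C e_j$ attracts an open set of initializers. From these, $\iprod x{z^{(s)}}\to0$, and so $\liminf_s\dist(z^{(s)},x)\ge1$.
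\end{proof}

\section{Proofs of the Applications}
\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $\|x\|=1$ and $\lambda=\sqrt{(\log n)/L}$. We prove two statements for every $\delta>0$. Each holds with probability at least $1-n^{-20}$, once $\lambda$ and $c$ are small enough.
\begin{itemize}
\item[(i)] For some $M=M(\delta,B)$, we have $\avg(|Ah|^2-M)_+\le\delta$ for all unit $h$.
\item[(ii)] Fix $\varphi:\C\to\C$ with $|\varphi|\le1$ that is continuous away from zero. For all unit $h$, the averages of $\varphi(Ax)$, $\varphi(Ax)|Ah|^2$ and $\varphi(Ax)(Ah)^2$ are within $\delta$ of the corresponding expectations for $(G_x,G_h)$.
\end{itemize}

\emph{Proof of (i).} The function $f(d)=\sup_{\|h\|=1}\|(|Ah|-R)_+\|_m$ of the mask array is convex. By \eqref{eq:Sigma}, it is $L^{-1/2}$-Lipschitz.

For a single mask entry $d$ and a convex function $k$ on $\C$, we have $\E k(d)\le\E k(2\sqrt\pi Bg)$. To see this, start from $k(d)\le\frac12k(2\Re d)+\frac12k(2\ii\Im d)$. Among centered variables in $[-2B,2B]$, the mean of a convex function is largest for the symmetric two-point variable $2B\operatorname{sign}(\Re g)$. This variable is the conditional expectation of $2\sqrt\pi Bg$ given $\operatorname{sign}(\Re g)$, so Jensen's inequality applies. The imaginary part is treated in the same way. Replacing the entries one at a time gives $\E f(d)\le\E f(2\sqrt\pi Bg)$ for the full arrays.

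By Lemmas \ref{lm:regular} and \ref{lm:transfer}, the median of $f(2\sqrt\pi Bg)$ is as small as we like when $R$ is large and $\lambda$ is small. By Gaussian concentration, its mean differs from its median by $O(B/\sqrt L)$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that a convex $1$-Lipschitz function of independent complex variables bounded by $B$ exceeds its mean by $Bt$ with probability at most $Ce^{-ct^2}$. So $f(d)\le\E f(d)+CB\lambda$ with the required probability. Since $(t^2-4R^2)_+\le4(t-R)_+^2$ for $t\ge0$, (i) holds with $M=4R^2$.

\emph{Proof of (ii).} The last two averages are a sesquilinear and a bilinear form in $h$. The matrix of each is an average of $L$ independent matrices of norm at most $B^2$, one for each mask. By the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, such an average is within $CB^2\lambda$ of its mean in operator norm, with the required probability. Hoeffding's inequality gives the same for the first average.

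It remains to compare the expectations in a single row. After absorbing the entries of $F$ into $x$ and $h$, the row gives $X=\sum_jd_jx_j$ and $H=\sum_jd_jh_j$. Consider any sequence of instances with $c\to0$. Let $J=\{j:|h_j|>\sqrt c\}$, so that $|J|\le1/c$ and $\|x_J\|\le\sqrt c$. Split the sums according to $J$ as $X=X_J+X'$ and $H=H_J+H'$.

Then $X_J\to0$ in $L^2$. By Lindeberg's theorem and $\E d^2=0$, along a subsequence $(X',H')$ converges to a circular complex Gaussian pair whose first component is standard. All fourth moments are bounded in terms of $B$, so we may replace $\varphi(X)$ by $\varphi(X')$ at a cost $o(1)$. The variable $H_J$ is independent of $(X',H')$ and has $\E H_J=\E H_J^2=0$. Therefore
\[
\E\varphi(X')|H|^2=\E\varphi(X')|H'|^2+\|h_J\|^2\,\E\varphi(X'),\qquad\E\varphi(X')H^2=\E\varphi(X')(H')^2.
\]
The same computation for Gaussian masks gives the same limits. This proves (ii).

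\emph{Conclusion.} Statement (ii) with $\varphi=1$ makes $\|\Sigma-I\|$ small. Statement (i) gives condition (a) of Lemma \ref{lm:local} for some $\rho=\rho(B)$. Statement (ii) gives (b) with $\tau=\sqrt\rho/4$, as before. It gives (c) with $\varphi=\overline{\ph}^{\,2}$, because $(\Im(\bar uv))^2=(|v|^2-\Re(\bar u^2v^2))/2$.

By (i), (ii) and \eqref{eq:spec}, the bound \eqref{eq:spec2} holds for any prescribed $\delta$. Choose $\delta$ so that it implies $\tan\theta(z^{(0)})\le t_0$. Then \eqref{eq:after} holds with $s_1=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Assume that $\|x\|\ge\|x'\|$, and put $\xi=|Ax'|-|Ax|$. If $\|\xi\|_m\ge c\|x\|$, then $\dist(x,x')\le2\|\xi\|_m/c$. Otherwise $x'\ne0$, and we run the algorithm on $y=|Ax'|$ from the spectral initializer. These are noiseless data for $x'$ and noisy data for $x$. Apply \eqref{eq:rate} to both signals and let $s\to\infty$. This gives $\dist(x,x')\le10\|\xi\|_m$.
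\end{proof}

\section{Proofs of Technical Lemmas}\label{sec:tech}
\begin{proof}[Proof of Lemma \ref{lm:regular}]
We first treat Gaussian masks. Put $K=1/\epsilon$ and $\lambda=\sqrt{(\log n)/L}\le1$. Constants may depend on $\epsilon$. We use Pisier's inequality \cite[Theorem 2.2]{Pisier}: a locally Lipschitz function $f$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:pisier}
\|f-\E f\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla f\|\,\big\|_{L^p}\qquad(p\ge2).
\end{equation}
By Markov's inequality, $|f-\E f|$ exceeds $e$ times this bound with probability at most $e^{-p}$.

By \eqref{eq:Sigma} and Bernstein's inequality, $\|\Sigma-I\|\le\epsilon$ with probability at least $1-n^{-13}$ when $\lambda$ is small. In that case $\|A\|\le\sqrt2$, and the difference in \eqref{eq:regular} is $2$-Lipschitz in $z$. So it suffices to bound this difference by $\epsilon/2$ for those $z$ with $\|z\|\le K$ whose entries have real and imaginary parts in $\frac\epsilon{8n}\mathbb Z$.

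\emph{Blocks.} Sort the coordinates of such a $z$ by decreasing modulus. Block $r$ consists of the ranks $2^{r-1},\dots,2^r-1$, for $r=1,\dots,q$, where $q\le C\log n$. The last block may be shorter. Let $z_r$ be the restriction of $z$ to block $r$. Put
\[
b_0=K,\qquad b_r=\|z_r\|_\infty\quad(r\ge1),\qquad a_r=2^{r/2}b_r\quad(r\ge0).
\]
For $r\ge2$ we have $b_r^2\le\|z_{r-1}\|^2/2^{r-2}$. Hence
\begin{equation}\label{eq:blocks}
\sum_{r=0}^qa_r^2\le7K^2,\qquad\sqrt2\,\|z_r\|\le a_r.
\end{equation}
The \emph{prefix of depth $r$} is the list of the indices and values in the first $r$ blocks. It has at most $\exp(C2^r\log n)$ possible values. Fix $p_r=C'2^r\log n$, with $C'$ large. We will prove bounds that hold for a fixed prefix of depth $r$ with probability $1-O(e^{-p_r})$. They then hold for all prefixes of all depths with probability at least $1-n^{-13}$.

\emph{Martingale expansion.} Define
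\[
V_r=\Re Az_r,\qquad U_r=e^{\ii(V_1+\dots+V_r)},\qquad c_r=e^{(\|z_1\|^2+\dots+\|z_r\|^2)/4},
\]
with $U_0=1$ and $c_0=1$. Every entry of $e^{\ii V_r}$ has mean $c_{r-1}/c_r$. Therefore
\[
c_rU_r-c_{r-1}U_{r-1}=c_rU_{r-1}\big(e^{\ii V_r}-\E e^{\ii V_r}\big).
\]
Write $e^{\ii v}=1+\ii v+\varrho(v)$, so that $|\varrho'(v)|\le|v|$. Sum over $r$, average over the rows and divide by $c_q$. This gives
\[
\avg e^{\ii\Re Az}-e^{-\|z\|^2/4}=\ii I_1+I_2,
\]
where
\[
I_1=\sum_{r=1}^q\frac{c_r}{c_q}\avg(U_{r-1}V_r),\qquad
I_2=\sum_{r=1}^q\frac{c_r}{c_q}R_r,\qquad
R_r=\avg\big(U_{r-1}(\varrho(V_r)-\E\varrho(V_r))\big).
\]

\emph{Upper bound on $I_1$.} We sum by parts, so that the later blocks enter linearly and need no union bound. Let $\Delta_0=1$ and $\Delta_t=U_t-U_{t-1}$. Then
\begin{equation}\label{eq:abel}
I_1=\sum_{t=0}^{q-1}\avg(\Delta_t\Re Ah_t),\qquad h_t=\sum_{r>t}\frac{c_r}{c_q}z_r.
\end{equation}
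Let $\mathcal H_t$ be the set of vectors $h$ that vanish on the first $t$ blocks and satisfy $\|h\|\le K$ and $\|h\|_\infty\le b_t$. It contains $h_t$, and it depends only on the prefix of depth $t$.

Fix this prefix and condition on the mask entries at its indices. This fixes $\Delta_t$. Let $u$ be the real or the imaginary part of $\Delta_t$, and put $\hat u_{lj}=n^{-1}\sum_ku_{l,k}F_{kj}$. Then
\[
\avg(uAh)=\frac1L\sum_{l,j}\hat u_{lj}g_{lj}h_j,\qquad\frac1L\sum_{l,j}|\hat u_{lj}|^2=\|u\|_m^2.
\]
Consider $N=\sup_{h\in\mathcal H_t}|\avg(uAh)|$ as a function of the remaining mask entries. The constraint $\|h\|\le K$ and the Cauchy--Schwarz inequality give $\E N\le K\|u\|_m/\sqrt L$. The constraint $\|h\|_\infty\le b_t$ shows that $N$ is Lipschitz with constant $b_t\|u\|_m/\sqrt L$. Since $\sqrt{p_t}\,b_t/\sqrt L\le C\lambda a_t$, inequality \eqref{eq:pisier} gives
\[
N\le\|u\|_m\big(K/\sqrt L+C\lambda a_t\big)
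\]
with probability at least $1-e^{-p_t}$.

When $\|A\|\le\sqrt2$, we have $\|\Delta_t\|_m\le\|V_t\|_m\le a_t$ for $t\ge1$. Also $\|\Delta_0\|_m=1\le a_0$. By \eqref{eq:abel} and \eqref{eq:blocks},
\[
|I_1|\le2\sum_{t=0}^{q-1}a_t\Big(\frac K{\sqrt L}+C\lambda a_t\Big)\le C\sqrt{\frac qL}+C\lambda\le C\lambda.
\]

\emph{Upper bound on $I_2$.} Fix a prefix of depth $r\ge1$, and condition on the mask entries in the first $r-1$ blocks. Then $U_{r-1}$ is a fixed vector with entries of modulus one, and $R_r$ has mean zero. The vector $V_r$ is a real-linear function of the mask entries in block $r$. By \eqref{eq:Sigma}, this function has operator norm at most $b_r/\sqrt L$. Since $|\varrho'(v)|\le|v|$, the gradients of $\Re R_r$ and $\Im R_r$ have norm at most $\|V_r\|_m\,b_r/\sqrt L$.

Apply \eqref{eq:pisier} to $\|V_r\|_m$, whose mean is at most $a_r$. It shows that the $L^{p_r}$ norm of $\|V_r\|_m$ is at most $a_r+C\lambda a_r\le Ca_r$. A second application gives $\|R_r\|_{L^{p_r}}\le C\lambda a_r^2$. Thus $|R_r|\le C\lambda a_r^2$ with probability at least $1-e^{-p_r}$. By \eqref{eq:blocks}, $|I_2|\le C\lambda$.

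For small $\lambda$ we conclude that Gaussian masks give an $\epsilon$-regular map with probability at least $1-n^{-12}$.

\emph{Other masks.} Let the masks be $c$-Gaussian, and let $A^g$ be the map built from the underlying Gaussians. By \eqref{eq:Sigma} applied to $d-g$,
\[
\|A-A^g\|^2=\max_j\frac1L\sum_l|d_{lj}-g_{lj}|^2.
\]
Since $|d_{lj}-g_{lj}|\le3|g_{lj}|$, Bernstein's inequality bounds this by $2c^2$ with probability at least $1-n^{-12}$ when $L\ge C\log n$. If in addition $A^g$ is $\epsilon/2$-regular and $c\le\epsilon^2/10$, then $A$ is $\epsilon$-regular.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:transfer}]
Suppose that the claim fails. Then there are $\epsilon_N$-regular maps $A_N$ with $\epsilon_N\to0$, and unit vectors $x_N,z_N,h_N$ that violate the bound. Pass to a subsequence along which their Gram matrices converge. Then $W_N'=(G_{x_N},G_{z_N},G_{h_N})$ converges in distribution to a Gaussian vector $W$ with standard components.

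Let $W_N$ be the value of $(A_Nx_N,A_Nz_N,A_Nh_N)$ at a uniformly random row. For fixed $t\in\C^3$, apply \eqref{eq:regular} to $t_1x_N+t_2z_N+t_3h_N$. It shows that the characteristic function of $W_N$ converges to that of $W$. So $W_N\to W$ in distribution. The first part of \eqref{eq:regular} gives $\E\|W_N\|^2\to3=\E\|W\|^2$, and so the variables $\|W_N\|^2$ are uniformly integrable.

The function $\varphi$ is almost surely continuous at $W$. Hence $\E\varphi(W_N)\to\E\varphi(W)$. For the same reasons $\E\varphi(W_N')\to\E\varphi(W)$, which is a contradiction. The second limit holds whenever the Gram matrices converge, and this is the stated continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:pop}]
The formula for $\psi$ is the classical product moment of two correlated Rayleigh variables. It follows from the Laguerre expansion $\sqrt s=\Gamma(3/2)\sum_k(-1)^k\binom{1/2}kL_k(s)$ and the Hille--Hardy identity
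\[
\E L_k(|G_x|^2)L_j(|G_z|^2)=\I\{j=k\}\,|\iprod xz|^{2k}.
\]
By \eqref{eq:pop} and dominated convergence, $\bar T$ is the gradient of the function
\[
z\mapsto\E|G_x||G_z|=\|z\|\,\psi\big(|\iprod xz|^2/\|z\|^2\big).
\]
Let $z$ be a unit vector. Choose the phase of $x$ so that $\alpha=\iprod xz\in(0,1)$, and put $t=\alpha^2$. Differentiating gives
\[
\bar T(z)=Pz+2\alpha\psi'(t)x,\qquad P=\psi(t)-2t\psi'(t)=\frac\pi4\Big(1-\sum_{k\ge1}(2k-1)\binom{1/2}k^2t^k\Big).
\]
We have $|\binom{1/2}k|\le1/(2k)$ and $\sum_{k\ge1}|\binom{1/2}k|=1$, so $0\le P\le\pi/4$. Also $2\psi'(t)\ge2\psi'(0)=\pi/8$. Therefore
\[
\tan\theta(\bar T(z))=\frac P{P+2\psi'(t)}\tan\theta(z)\le\frac23\tan\theta(z).
\]
Finally, $\|\bar T(z)\|\ge\Re\iprod{\bar T(z)}z=\psi(t)\ge\pi/4$.
\end{proof}

\end{document}
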